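\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\title{K3-surfaces with special symmetry in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

An involution $\sigma$ of a complex K3-surface $X$ is \emph{antisymplectic} if it changes the sign of the 2-form $\omega$. It then presents $X$ as a double cover of a rational surface or of an Enriques surface. One asks which finite groups $G$ of symplectic automorphisms commute with $\sigma$, and to what extent $G$ determines $X$.

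Frantzen \cite{F} studied this question for involutions with fixed points. Her main theorem says that $|G|>96$ forces $X/\sigma$ to be a Del Pezzo surface and the fixed locus to be a single curve of genus at least three. She went on to describe the surfaces belonging to Mukai's eleven maximal groups \cite{Mu}, and proposed extending the classification to positive characteristic. Over $\mathbb C$ the subject has since been completed by lattice theory: Brandhorst and Hashimoto \cite{BHa} found all extensions of the Mukai groups, and Brandhorst and Hofmann \cite{BHo} classified all finite actions with the help of a computer. In positive characteristic, Dolgachev and Keum \cite{DKe} and Ohashi and Sch\"utt \cite{OS} determined the tame symplectic groups and the symplectic groups of the superspecial K3-surface. Friesen \cite{Fr} studied extensions of the maximal groups on that surface.

In this paper we solve the problem in characteristic two. The groups are determined with no condition on their order or on the fixed points of $\sigma$.

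Over an arbitrary field, an \emph{antisymplectic involution} will mean an action $\sigma$ of the group scheme $\mu_2$ under which $\omega$ transforms by the nontrivial character. As in Matsumoto's study of such actions \cite{Ma1}, K3-surfaces are allowed to have rational double points. Outside characteristic two this is the usual notion, since the singularities can be resolved equivariantly. In characteristic two both conventions are needed, because an automorphism of order two always fixes $\omega$ and a smooth K3-surface has no vector fields.

Let $N_{72}=S_3\wr C_2$. Let $\Gamma_{96}=\FF_4^2\rtimes S_3$, where $S_3$ is generated by $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(\zeta x,\zeta^2y)$ for a generator $\zeta$ of $\FF_4^*$. From now on the ground field $k$ is algebraically closed of characteristic two.

\begin{main}\label{groups}
A finite group has an effective symplectic action on a K3-surface, centralized by an antisymplectic involution, if and only if it is isomorphic to a subgroup of one of the six groups
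\[
A_6,\quad L_2(7),\quad S_5,\quad \Gamma_{96},\quad N_{72},\quad C_2\times S_4 .
\]
\end{main}

In particular, exactly four Mukai groups occur. The next result is the counterpart of Frantzen's two classification theorems.

\begin{main}\label{surfaces}
Let $X$ be a K3-surface with a symplectic action of a finite group $G$ centralized by an antisymplectic involution $\sigma$ with fixed points.
\begin{enumerate}
\item If $|G|>60$, then every equivariant Mori reduction of $X/\sigma$ ends with a Del Pezzo surface of invariant Picard number one, and $G$ is one of the first five groups above. The bound $60$ is optimal.
\item If $G$ is one of the six groups above, then $X$ is equivariantly birational to a double cover $w^2=f$ of a surface $Y$ in Table \ref{table}. All entries occur, for every $\lambda\in k$.
\end{enumerate}
\end{main}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
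\begin{tabular}{l|l|l|l|l|l}
 & $G$ & $Y$ & $f$ & singularities & fixed curves\\ \hline
1 & $A_6$ & $\PP_2$ & $xyz(x^3+y^3+z^3+xyz)$ & $21A_1$ & 6 rational\\ \hline
2 & $L_2(7)$ & $\PP_2$ & $xyz(x^3+y^3+z^3)$ & $21A_1$ & genus 3\\
 & & & $\ +(x+y+z)^2(xy+yz+zx)^2$ & &\\ \hline
3a & $S_5$ & $\{e_1=e_2=0\}\subset\PP_4$ & $e_4$ & $5D_4$ & genus 9\\
3b & $S_5$ & quintic Del Pezzo & the ten lines & $17A_1$ & 10 rational\\
3c & $S_5$ & $\{e_1=e_3=0\}\subset\PP_4$ & $e_2$ & $15A_1$ & 2 rational\\ \hline
4 & $\Gamma_{96}$ & $\PP_1\times\PP_1$ & $(x^4+x)(y^4+y)+\lambda$ & $16A_1+D_4$ & genus 9\\ \hline
5 & $N_{72}$ & $\{\sum x_i^3=0\}\subset\PP_3$ & $x_1x_2+x_3x_4$ & $15A_1$ & 6 rational\\ \hline
6 & $C_2\times S_4$ & the surface \eqref{dp4} & $z^2+x_1y_2+x_2y_1+\lambda y_1y_2$ & $12A_1+D_4$ & genus 5
\end{tabular}
\caption{The $e_i$ are the elementary symmetric polynomials. In row 4 with $\lambda=0$ and in row 6 with $\lambda\in\{0,1\}$, the fixed curves are eight rational curves instead.}\label{table}
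\end{table}

Thus the Del Pezzo property holds for the minimal model with a smaller bound than over $\mathbb C$. Connectedness of the fixed locus fails, even for the largest group. Involutions without fixed points lead to the following result.

\begin{main}\label{enriques}
A finite group acts effectively on some classical Enriques surface $Y$ with normal canonical covering, and trivially on $H^0(Y,2K_Y)$, if and only if it is isomorphic to a proper subgroup of $S_6$ or to a subgroup of $\Gamma_{96}$.
\end{main}

The complex analogue of Theorem \ref{enriques} is treated in \cite{MO,BHo}. In characteristic two, the Enriques surfaces whose full automorphism group is finite are classified in \cite{KKM}. Several of the surfaces above are known. Rows 1 and 2 are the double plane of Dolgachev and Kond\=o \cite{DKo}, and for the rows with rational fixed curves one should compare the Coble and Enriques surfaces of \cite{KK,Ko}. What is new, to our knowledge, is the classification.

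The general strategy is Frantzen's: we pass to the quotient and apply equivariant Mori reduction. Her subsequent arguments use the Hurwitz bound, linearization at fixed points and Mukai's theorem, none of which is available for groups of even order here. Instead we use the fact that the cover is inseparable, so that its singularities depend only on $f$ modulo squares. This imposes a condition at every point of $Y$, on or off the branch curve. Section \ref{conic} applies it to conic bundles and Section \ref{dp} to Del Pezzo surfaces. Section \ref{exist} verifies the table. In Section \ref{free} a free involution is deformed to one with fixed points, using the pencil of vector fields studied in \cite{EHS,Sch,Ma2}.

\section{Finite group actions on K3-surfaces}

This section reduces the problem to the study of an invariant section of $-2K_Y$ on a smooth surface $Y$.

\subsection{Basic notation and definitions}

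A \emph{K3-surface} is a normal projective surface $X$ with at most rational double points whose minimal resolution $\tilde X$ is a K3-surface in the usual sense. An action of $\mu_2$ is the same as a vector field $D$ with $D^2=D$. The eigenvalues $0$ and $1$ of $D$ on functions and tensors are called \emph{weights}. The action is antisymplectic if $\omega$ has weight one. A point is \emph{fixed} if $D$ preserves its maximal ideal.

A \emph{triple} $(X,\sigma,G)$ consists of a K3-surface, an antisymplectic involution and a finite group of symplectic automorphisms commuting with it. Two triples are \emph{equivalent} if a birational map identifies the involutions and the groups.

We write $D_{2n}$ for the dihedral group of order $2n$, and put $Q_{12}=C_3\rtimes C_4$ and $\Gamma_{48}=\FF_4^2\rtimes C_3<\Gamma_{96}$. The six groups of Theorem \ref{groups} are called \emph{maximal}, and $\LL$ denotes the class of groups isomorphic to their subgroups. It contains $C_2^2\wr C_2<\Gamma_{96}$, as well as $C_2\times C_4$, $D_{12}$ and $S_3\times S_3$. It does not contain $C_{10}$.

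By Dickson's theorem (see \cite[\S2]{DD}), a finite subgroup of $\PGL_2(k)\cong\SL_2(k)$ is conjugate to an affine group $V\rtimes C_m$ with $V$ a group of translations, to $D_{2m}$, or to $\SL_2(\FF_{2^r})$. Here $m$ is odd. The orbits of $A_5=\SL_2(\FF_4)$ on $\PP_1$ have length 5, 12 or 60, with one orbit of each of the first two lengths.

\subsection{Inseparable double covers}

Let $Y$ be a smooth projective surface and let $0\ne f\in H^0(Y,-2K_Y)$, with zero divisor $B$. Locally $f=F(x,y)(\partial_x\wedge\partial_y)^2$. The equation $w^2=F$ defines a surface $X_f$ in the total space of $-K_Y$. Its dualizing sheaf is generated by
\[
\omega=\mathrm{Res}\,\frac{dw\wedge dx\wedge dy}{w^2+F}=\frac{dw\wedge dy}{F_x},
\]
which is independent of the coordinates and has weight one for $D=w\partial_w$. Every automorphism of $Y$ fixing $f$ lifts naturally to $X_f$, and the lift preserves $\omega$ and $D$.

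We call $f$ \emph{admissible} if $X_f$ is a K3-surface. In this case $B$ is reduced, and a finite group of automorphisms of $Y$ fixing $f$ defines a triple.

\begin{lemma}\label{rdp}
\emph{(a)} Let $Z$ be an integral Gorenstein surface over $k$ or $k[[s]]$ whose dualizing sheaf is generated by a form that is regular on a resolution. Then $Z$ has at most rational double points.

\emph{(b)} If $w^2=F(x,y)$ has at most a rational double point over the origin, then $F$ is not congruent modulo squares to an element of $(x,y)^4$ or of $(x,y^2)^3$.
\end{lemma}

\begin{proof}
(a) For a resolution $\nu$, the trace map $\nu_*\omega_{\tilde Z}\to\omega_Z$ is surjective. Its image lies in the conductor ideal times $\omega_Z$, so $Z$ is normal. Its cokernel is dual to $R^1\nu_*\OO_{\tilde Z}$, so the singularities are rational. Rational Gorenstein singularities are double points.

(b) Squares can be absorbed in $w$, and the blow-up of a rational double point has only rational double points. If $F\in(x,y)^4$, the blow-up is not normal. If $F\in(x,y^2)^3$, the blow-up has the chart $w^2=y^{-2}F(xy,y)\in(x,y)^4$.
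\end{proof}

By (a), an admissible $f$ remains admissible on every smooth projective birational model of $Y$ on which it is regular. This applies to blow-downs, and to blow-ups at singular points of $B$.

Since the transition functions of $-2K_Y$ are squares, $df$ is a section of $\Omega^1_Y(-2K_Y)$. Its zeros are the \emph{critical points}. The singular points of $X_f$ lie precisely over them, and the critical points on $B$ are the singular points of $B$.

\begin{lemma}\label{crit}
Let $Y$ be rational and suppose that $f$ has finitely many critical points. Their lengths add up to $12+K_Y^2$, and no length is $2$ or $3$. Lengths $1$ and $4$ give singularities $A_1$ and $D_4$. If only these occur, then $f$ is admissible.
\end{lemma}

\begin{proof}
The sum is $c_2(\Omega^1_Y(-2K_Y))=12+K_Y^2$. The length is one if $F$ contains the term $xy$. Otherwise $F$ has order at least three modulo squares. The length is then at least four, with equality exactly when the cubic term has distinct roots. These are the equations of $A_1$ and $D_4$. Finally, $H^1(\OO_{X_f})=H^1(\OO_Y)\oplus H^1(K_Y)=0$.
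\end{proof}

\subsection{Quotients of K3-surfaces}

For the general theory of such quotients we refer to \cite{Ma1}. We need the following equivariant form.

\begin{proposition}\label{quot}
Every triple is equivalent to one defined by a $G$-invariant admissible section $f$ with $B$ smooth. If $\sigma$ has fixed points, then $Y$ is rational. Otherwise $Y$ is a classical Enriques surface and $X_f$ is its canonical covering.
\end{proposition}

\begin{proof}
Blow up all fixed singular points. The actions of $\sigma$ and $G$ lift, and the result is a K3-surface. Each exceptional curve is a conic in a plane in which $\sigma$ fixes a line, so it contains a fixed point. After finitely many steps $X$ is smooth along the fixed locus.

At a fixed point there are coordinates of weights $0$ and $1$, because $\omega$ has weight one. At any other point there is a unit of weight one. Hence the weight one part of $\OO_X$ is an invertible sheaf $L^{-1}$ on the normal surface $Y_0=X/\sigma$. Thus $X=\{w^2=f\}\subset L$, and $\{f=0\}$ is a smooth curve in the smooth locus of $Y_0$. By adjunction the weight one part of $\omega_X$ is $\omega_{Y_0}\otimes L$. So $\omega$ identifies $L$ with $-K_{Y_0}$, compatibly with $G$. The action of $G$ on $Y_0$ is effective, since $X\to Y_0$ is purely inseparable.

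Let $\nu:Y\to Y_0$ be the minimal resolution. The divisor $E=\nu^*K_{Y_0}-K_Y$ is effective, so $f$ is regular on $Y$ and vanishes on $2E$. By Lemma \ref{rdp}(a) it is admissible, whence $E=0$. We have $H^1(\OO_Y)\subset H^1(\OO_{X_f})=0$. If $B\neq\emptyset$, then $Y$ is rational by Castelnuovo's criterion. Otherwise $2K_Y=0$ and $2\chi(\OO_Y)=\chi(\OO_{X_f})=2$, so $Y$ is a classical Enriques surface.
\end{proof}

The components of this smooth curve $B$ are the \emph{fixed curves} of Table \ref{table}. In what follows $f$ always denotes a $G$-invariant admissible section.

\begin{lemma}\label{odd}
A nontrivial element of $G$ of odd order has order $3$, $5$ or $7$, and has at most $6$, $4$ or $3$ fixed points on $Y$, respectively. The odd part of $|G|$ divides $3^2\cdot5\cdot7$.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.3]{DKe}, these are the possible odd orders and the exact numbers $\varepsilon$ of fixed points on $\tilde X$. A fiber of $\tilde X\to Y$ is a point or a tree of rational curves, so every fixed point of $Y$ lies under one of $\tilde X$. For a Sylow subgroup $H$ of odd order, the Lefschetz formula shows that $H^*(\tilde X,\mathbb Q_\ell)^H$ has dimension $\varepsilon+(24-\varepsilon)/|H|$. Hence $|H|$ divides $18$, $20$ or $21$.
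\end{proof}

\subsection{Equivariant Mori reduction}

Let $Y$ be rational. By successively contracting orbits of disjoint $(-1)$-curves one reaches either an equivariant conic bundle over $\PP_1$ or a Del Pezzo surface of invariant Picard number one. This holds in every characteristic \cite{Is}. By a Mori reduction of $X/\sigma$ we mean such a reduction of the surface $Y$ of Proposition \ref{quot}. The section $f$ stays admissible, although $B$ may become singular.

\begin{definition}
The action of $G$ is \emph{of conic type} if $f$ is regular on some smooth projective $G$-birational model of $Y$ that has an equivariant fibration over $\PP_1$ with general fiber $\PP_1$.
\end{definition}

\section{Conic bundles}\label{conic}

Let $Y\to\PP_1$ be such a fibration. Let $N$ be the kernel of the action on the base and put $\bar G=G/N$. The aim of this section is to prove the following result.

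\begin{proposition}\label{conicprop}
The group $N$ embeds in $C_2^2$, and $\bar G$ embeds in $A_5$. The group $G$ embeds in $A_5$, $\Gamma_{48}$, $S_4$, $D_{12}$ or $C_2\times C_4$. In particular $G\in\LL$, $|G|\le60$, and $G$ is not maximal. Every $2$-subgroup of $G$ embeds in $C_2^4$, $D_8$ or $C_2\times C_4$.
\end{proposition}

\subsection{Invariants of the branch curve}

Let $t$ be a coordinate on the base and $x$ a coordinate on the generic fiber. Then $f=F(\partial_x\wedge\partial_t)^2$, where $F=a_0x^4+a_1x^3+\dots+a_4$ has coefficients in $K=k(t)$. The classical invariants of a binary quartic reduce modulo two to
\[
I=a_2^2+a_1a_3,\qquad J=a_1a_2a_3+a_0a_3^2+a_1^2a_4,
\]
and the discriminant reduces to $J^2$. The tensors $I\partial_t^4$ and $J\partial_t^6$ do not depend on the coordinates, so they are $\bar G$-invariant. They are regular on $\PP_1$, as one sees by contracting $Y$ to a $\PP_1$-bundle. Thus $\deg I\le8$ and $\deg J\le12$. We put
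\[
\Phi(x)=x^3+Ix+J .
\]
When working with a local coordinate $s$ on the base, we write all such tensors in terms of $\partial_s$ and denote the order in $s$ by $v$.

\begin{lemma}\label{jac}
The quartic $F$ is not a square over $\bar K$. At each point of the base, the surface $y^2=\Phi(x)$ over $R=k[[s]]$ has at most rational double points. In particular, the following is impossible:
\begin{equation}\label{bad}
I\in k+ks^4+s^6R\quad\text{and}\quad J\text{ contains none of the terms }s,\ s^3,\ s^5 .
\end{equation}
\end{lemma}

\begin{proof}
We follow the classical passage from a quartic to its Jacobian. Contract $Y$ to a $\PP_1$-bundle, so that $a_i\in R$. The genus one fibration $\tilde X\to\PP_1$ on a smooth K3-surface has no multiple fibers. So every fiber has a reduced component, and by Hensel's lemma there is a section over $R$ along which the fibration is smooth. This proves the first claim.

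Move the section to $x=\infty$ by an element of $\SL_2(R)$. Then $a_0=b^2$ with $b\in R$, and smoothness gives $a_1\neq0$. Replacing $w$ by $w+bx^2$ makes $a_0=0$, preserves $I$ and changes $J$ by a square. Now $\xi=a_1x+a_2$ and $y=a_1w$ satisfy
\[
y^2=\Phi(\xi),\qquad dy/\Phi'(\xi)=dw/F_x .
\]
This generator of the relative dualizing sheaf is regular on $\tilde X_R$, hence on every regular model. So Lemma \ref{rdp}(a) applies.

Under \eqref{bad}, write $I=\delta^2+I_1$ with $\delta\in k$ and $v(I_1)\ge4$. Then $\Phi(x+\delta)=x^3+\delta x^2+xI_1+\delta I_1+J$ lies in $(x,s^2)^3$ modulo squares, contrary to Lemma \ref{rdp}(b).
\end{proof}

Let $n\in\PGL_2(\bar K)$ be an involution preserving $F\partial_x^2$. Choose $x$ such that $n(x)=x+1$; this determines $x$ up to translation. Then
\[
F=r(x^2+x)^2+b(x^2+x)+a,\qquad b\ne0,\qquad \Phi=(x+r)(x^2+rx+b^2).
\]
So $r=r(n)$ is a simple root of $\Phi$ canonically attached to $n$. If the involution $x\mapsto x+\beta$ with $\beta\ne1$ also preserves $F\partial_x^2$, then $r\neq0$ and its root is $\beta^2r$. Distinct commuting involutions therefore have distinct roots.

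Every element of $N$ fixes a curve, so $N$ is a 2-group by Lemma \ref{odd}. As a subgroup of $\PGL_2(K)$ it is elementary abelian, and it has at most three involutions. Hence $N$ embeds in $C_2^2$. For $1\ne n\in N$ the root $r=r(n)$ lies in $K$ and is integral at every point of the base. Thus $r\partial_t^2$ is a regular tensor, $\deg r\le4$, and it is invariant under the centralizer of $n$. With $c=r^2+I\neq0$ we have
\begin{equation}\label{rc}
\Phi(x+r)=x^3+rx^2+cx,\qquad J=rc .
\end{equation}

\subsection{Subgroups of even order}

If $g\in G$ has order four, then its image $\bar g$ is an involution and $n=g^2\in N$.

\begin{lemma}\label{four}
Let $s=0$ be the fixed point of $\bar g$ and let $r=r(n)$.

\emph{(a)} If $v(r)=0$, then $v(J)\ge4$.

\emph{(b)} If $r=0$, then $v(dI/ds)\ge4$.
\end{lemma}

\begin{proof}
We first make an observation. Suppose that $g$ acts on a separable quadratic $k((s))$-algebra $M$, compatibly with $\bar g$, and that $n$ acts nontrivially. Since a square cannot exchange two idempotents, $M$ is a field $k((z))$. From $g(z)=z+\alpha z^2+\beta z^3+\cdots$ we obtain $n(z)\equiv z \bmod z^4$. So the discriminant of $M$ has order at least four.

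(a) Here $J\ne0$, so $F$ has four distinct roots. They are permuted simply transitively by a Klein four-group containing $n$ and preserving $F\partial_x^2$. Its involutions correspond to the roots of $\Phi$. By \eqref{rc} and Hensel's lemma, the two roots other than $r$ lie in $k[[s]]$ and have distinct constant terms. The corresponding involutions are therefore defined over $k((s))$. They are not exchanged by $g$, because $\bar g$ has derivative one at $s=0$. Let $n'$ be one of them and let $A$ be the quartic algebra defined by $F$. The observation applies to $M=A^{n'}$. The tower formula for discriminants gives
\[
v(J^2)\ge v(\mathrm{disc}\,A)\ge 2v(\mathrm{disc}\,M)\ge8 .
\]

(b) The normal form above shows that $F$ has one double root and two simple roots, the latter exchanged by $n$. By Gauss' lemma,
\[
F=(\alpha_0x^2+\alpha_2)(\beta_0x^2+\beta_1x+\beta_2)
\]
over $k[[s]]$. The observation applied to the second factor gives $v(\beta_1^2)\ge4$. Since $I=a_2^2+\alpha_0\alpha_2\beta_1^2$, the claim follows.
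\end{proof}

\begin{lemma}\label{transl}
Let $V<\bar G$ be a $2$-subgroup, acting by translations of $t$. Then $|V|\le4$. If $|V|=4$ and $N\ne1$, then $J\partial_t^6$ does not vanish at $t=\infty$, and the preimage $P$ of $V$ is elementary abelian.
\end{lemma}

\begin{proof}
The $V$-invariant polynomials are the polynomials in the additive polynomial $u=\prod_{b\in V}(t+b)$. Put $s=1/t$.

If $|V|=8$, then $I$ and $J$ are combinations of $1$ and $u$. At infinity $I$ involves only $1,s^4,s^6,s^7,s^8$, and $J$ involves only $s^4,s^8,s^{10},s^{11},s^{12}$. This is \eqref{bad}.

Let $|V|=4$, and choose $1\neq n\in N$ central in $P$. Then $r$ and $c$ are $V$-invariant. With $U=s^4u=1+\beta s^2+\gamma s^3$, their expansions at infinity are
\[
r=r_1U+r_0s^4,\qquad c=c_2U^2+c_1s^4U+c_0s^8 .
\]
If $r_1=0$, then \eqref{bad} holds. If $c_2=0$, then $x^3+rx^2+cx$ lies in $(x,s^2)^3$ modulo squares, which is also impossible. Hence $J=rc$ does not vanish at infinity. By \eqref{rc}, neither does $r(n')$ for any $1\ne n'\in N$. Lemma \ref{four}(a) now shows that $P$ has no element of order four.
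\end{proof}

\subsection{Rough classification}

\begin{proof}[Proof of Proposition \ref{conicprop}]
Let $h\in G$ have odd prime order $m$, and choose $t$ such that $h$ multiplies $t$ by a root of unity. The exponents in $I$ and $J$ are congruent modulo $m$ to $4$ and $6$, respectively. If $h$ centralizes $n$, those in $r(n)$ are congruent to $2$, so $r(n)\in kt^2$. We obtain $I\in kt^4$ and $J\in kt^6$ in each of the following situations:
\[
m=7;\qquad m=5\text{ and }N\ne1;\qquad m=3\text{ and }h\text{ centralizes }N\cong C_2^2 .
\]
By \eqref{bad} none of them occurs. Dickson's list and Lemma \ref{transl} now show that $\bar G$ embeds in $A_5$. We may assume $N\ne1$ and go through the remaining possibilities.

\begin{itemize}
\item If $|\bar G|\le2$, then $G$ embeds in $C_2^3$, $C_2\times C_4$ or $D_8$.

\item If $\bar G=C_2^2$, then $G$ embeds in $C_2^4$ by Lemma \ref{transl}.

\item Let $\bar G=A_4$, fixing $t=\infty$. If $h$ centralized some $1\neq n\in N$, then $r(n)\in kt^2$, and $J\partial_t^6$ would vanish at infinity. So $N=C_2^2$, and $h$ acts without nontrivial fixed elements on $P=C_2^4$. Hence $G=\Gamma_{48}$.

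\item Let $\bar G=C_3$ or $S_3$. If $N=C_2^2$, then $h$ acts nontrivially on $N$, and $G$ is $A_4$ or $S_4$. If $N=C_2$, then $G$ is $C_6$, $D_{12}$ or $Q_{12}$.
\end{itemize}

It remains to exclude $Q_{12}$. We may assume that $\bar G$ is generated by $t\mapsto\zeta t$ and $t\mapsto1/t$. Then $r=\gamma t^2$ and $c=\alpha(t^7+t)+\delta t^4$, with $\alpha\ne0$ by \eqref{bad}. If $\gamma\ne0$, then $J$ has order at most two at $t=1$. If $\gamma=0$, then $dI/dt=\alpha(t^3+1)^2$ has order two there. Both contradict Lemma \ref{four}.
\end{proof}

\begin{example}\label{sharp}
On the Hirzebruch surface $\Sigma_4$ take $F=x^3+(t^4+t)^3+1$. The polynomial $(t^4+t)^3+1$ defines the orbit of length twelve of $A_5=\SL_2(\FF_4)$, and $f$ is $A_5$-invariant. The curve $B$ is the disjoint union of the negative section and a smooth trisection. The critical points are given by $x=0$, $t\in\PP_1(\FF_4)$, and have length four. So $f$ is admissible. The group has order $60$, and $\Sigma_4$ is minimal but not a Del Pezzo surface.
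\end{example}

\section{Del Pezzo surfaces}\label{dp}

In this section we prove:

\begin{proposition}\label{dpprop}
Let $Y$ be a Del Pezzo surface of invariant Picard number one. Then $G\in\LL$. If $G$ is maximal, then $(Y,f)$ is in Table \ref{table}, up to a scalar factor in $f$.
\end{proposition}

The blow-up of $\PP_2$ in one or two points is never $G$-minimal. We treat the other surfaces in order of decreasing degree.

\subsection{The projective plane}

Here $f$ is a sextic form invariant under the preimage of $G$ in $\SL_3(k)$. Every involution is an \emph{elation}, that is, it is conjugate to $\tau:x\mapsto x+z$, which has center $p=[1:0:0]$ and axis $z=0$. A group of elations has a common center or a common axis.

An element of odd order commuting with $\tau$ has a repeated eigenvalue, so it fixes a line. By Lemma \ref{odd}, \emph{the centralizer in $G$ of an involution is a $2$-group}.

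\begin{lemma}\label{elation}
Let $\tau\in G$. If $B$ is singular at $p$, then the stabilizer $G_p$ is of conic type. Otherwise $G_p$ embeds in $C_2^3$. Consequently a Sylow $2$-subgroup of $G$ embeds in $C_2^4$, $D_8$ or $C_2\times C_4$.
\end{lemma}

\begin{proof}
For the first claim, blow up $p$. In general $f=a_0u^3+a_2u^2+a_4u+a_6$, where $u=x^2+xz$ and $a_i$ is a form of degree $i$ in $y,z$. If $B$ is not singular at $p$, we may take $a_0=1$. The degree of $f$ in $x$ is then not divisible by four, so $\tau$ is the only elation in $G$ with center $p$. Hence $G_p$ centralizes $\tau$ and is a 2-group. Its elements have the form
\[
g:(x,y,z)\mapsto(x+\alpha y+\gamma z,\ y+\beta z,\ z).
\]
Write $f=q^3+b_4q+b_6$ with $q=u+a_2$. The difference $g^*q-q$ is a form in $y,z$. Comparing coefficients of $q^2$ in $g^*f=f$ shows that it vanishes, and that $b_4$ and $b_6$ are invariant. Its coefficient of $y^2$ is $\alpha^2$. So $\alpha=0$, and $G_p$ is elementary abelian.

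If $|G_p|\ge16$, then $\beta$ takes at least eight values, so $b_4\in kz^4$ and $b_6\in kz^6$. As $q\equiv\eta^2\bmod z$ for a linear form $\eta$, we get $f\in(z,\eta^2)^3$. This contradicts Lemma \ref{rdp}(b).

For the last claim, take $\tau$ in the center of the Sylow subgroup.
\end{proof}

\begin{lemma}\label{57}
If $h\in G$ has order five or seven, then in suitable coordinates
\begin{align*}
h&=\mathrm{diag}(\xi,\xi^{-1},1),& f&=\varphi(xy,z^2)+z(bx^5+cy^5),& bc&\ne0,\quad\text{or}\\
h&=\mathrm{diag}(\xi,\xi^2,\xi^4),& f&=ax^2y^2z^2+bx^5y+cy^5z+dz^5x,& bcd&\ne0,
\end{align*}
respectively, where $\varphi$ is a binary cubic.
\end{lemma}

\begin{proof}
The eigenvalues of $h$ are distinct and have product one. The only further possibility is $\mathrm{diag}(\xi,\xi^{-1},1)$ of order seven, which gives $f=\varphi(xy,z^2)$. This contradicts Lemma \ref{rdp}(b) at a coordinate point, and so does the vanishing of $b$, $c$ or $d$.
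\end{proof}

Let $M$ be a minimal normal subgroup of $G$. There are three cases.

\medskip\noindent\textbf{$M$ is a 2-group.} It consists of elations. If they have a common center $p$, then $G=G_p$ and Lemma \ref{elation} applies. Otherwise they have a $G$-invariant axis, and act on its complement by translations in two independent directions. Invariance of $f$ shows that both partial derivatives of its restriction to the axis vanish. So this restriction is a square.

By Lemma \ref{57} this excludes order seven. For order five it forces the axis to be $z=0$ and the term $x^3y^3$ to be absent. A translation by $(\alpha,\beta)$ then changes the quartic part of $f(x,y,1)$ by $b\alpha x^4+c\beta y^4\neq0$, which is absurd.

A Sylow 3-subgroup acts freely on $M\setminus\{1\}$, so it has order at most three. A Sylow 2-subgroup of order 16 consists of elations and contains $M$. It is then the normal subgroup of all translations in $G$, and $G$ embeds in $\Gamma_{48}$. Otherwise $|G|$ divides 24. Having no element of order six, $G$ is then a 2-group, $A_4$ or $S_4$.

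\medskip\noindent\textbf{$M$ is abelian of odd order.} Its centralizer has odd order. If $M=C_5$ or $C_7$, then $M$ is its own centralizer by Lemma \ref{odd}. An element of order seven is not conjugate to its inverse by Lemma \ref{57}. So $G$ embeds in $C_5\rtimes C_4<S_5$ or in $C_7\rtimes C_3<L_2(7)$.

If $M$ is a 3-group, then either $G$ embeds in $S_3$, or $G$ has a self-centralizing normal subgroup $C_3^2$. In the latter case the quotient is a 2-group acting freely on the nontrivial elements of $C_3^2$, so it has at most one involution. By Lemma \ref{elation} it embeds in $C_4$. Thus $G$ embeds in $C_3^2\rtimes C_4<N_{72}$.

\medskip\noindent\textbf{$M$ is not solvable.} Since $|G|$ divides $2^4\cdot3^2\cdot5\cdot7$, the group $M$ is simple and is one of $A_5$, $L_2(7)$, $A_6$, $L_2(8)$, $A_7$. The last two contain elements of order nine and six, respectively. The centralizer of $M$ is trivial, so $G<\Aut(M)$. Every subgroup of $\Aut(M)$ properly containing $M$ is $S_5$ or has a nonabelian subgroup of order 16. Since $S_5$ has elements of order six, we conclude that $G=M$.

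Each of $L_2(7)$ and $A_6$ occurs in $\PGL_3(k)$ in a single conjugacy class \cite{Ha}. The group $L_2(7)$ is $\SL_3(\FF_2)$. Its ring of invariants is generated in degrees 4, 6 and 7 \cite{Di}, and the sextic is the one in row 2. The group $A_6$ permutes the six lines in row 1. The stabilizer $A_5$ of a line acts effectively on it and has no invariant divisor of degree six. So $B$ contains all six lines.

\subsection{The quadric}\label{quadric}

Let $Y=\PP_1\times\PP_1$ and $f=F(x,y)(\partial_x\wedge\partial_y)^2$, with $F$ of bidegree at most $(4,4)$. By Lemma \ref{rdp}(b) at $(\infty,\infty)$, \emph{the total degree of $F$ is at least five}, in any choice of coordinates.

The subgroup $G^0$ preserving the rulings has index two and is of conic type. We identify the two factors so that some $g\in G$ has the form $(x,y)\mapsto(y,\beta(x))$. Then both projections of $G^0$ have the same image $\bar G<A_5$, and $G<\bar G\wr C_2$. The kernel $N$ of one projection is a normal 2-subgroup of the other copy of $\bar G$. If $\bar G$ is a 2-group, then $G$ embeds in $C_2^2\wr C_2$. Two cases remain.

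\medskip\noindent\textbf{$\bar G=A_4$ and $N=C_2^2$.} Here $|G|=96$, and we may assume that $G$ contains all translations by $\FF_4^2$. So $F$ is a combination of $u_1u_2,u_1,u_2,1$, where $u_1=x^4+x$ and $u_2=y^4+y$. The term $u_1u_2$ must occur. An element $(ax,by)$ of order three has $a,b\ne1$ by Lemma \ref{odd}, and it must multiply $F$ by $(ab)^2$. Hence $ab=1$ and $F=u_1u_2+\lambda$. The stabilizer of $f$ in $A_4\wr C_2$ is $\Gamma_{96}$. This is row 4.

\medskip\noindent\textbf{$N=1$.} Now $G^0$ is the graph of an automorphism $\psi$ of $\bar G$, and conjugation by $g$ induces $\psi$. If $\bar G=C_3$ or $S_3$, then $G$ embeds in $D_{12}$.

For the other groups we claim that $\psi$ is not induced by an element of $\PGL_2(k)$. If it were, $G^0$ would act diagonally in suitable coordinates. An element of order five would make $F$ homogeneous of degree four. A diagonal $A_4$ would make $F$ a polynomial in $x+y$ and $u_1$ whose terms have degree 1, 4 or 7. Its part of degree seven would be divisible both by $(x+y)^3$ and by $x^3y^3$, and so would vanish. In both cases the degree of $F$ is too small.

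The claim excludes $\bar G=C_5$, where $\psi^2=1$. For $\bar G=D_{10}$, $A_4$ or $A_5$ it shows that $G$ embeds in $\Aut(\bar G)<S_5$.

If $G=S_5$, we may take $\psi$ to be the Frobenius automorphism of $\SL_2(\FF_4)$, and $G$ is the normalizer of $G^0$ in $\Aut(Y)$. So the action is unique. The curves $y=x^2$ and $x=y^2$ are $G^0$-invariant and are exchanged by $G$. On the first of them $f$ has degree twelve, and the invariants of that degree form a line. An $S_5$-invariant section vanishing on this curve vanishes on both. If it were nonzero, it would leave an invariant curve of bidegree $(1,1)$, and there is none. Hence $f$ is unique up to a scalar. By Section \ref{exist} it is given by row 3a.

\subsection{Degrees six and five}

In degree six, $\Aut(Y)=T\rtimes D_{12}$ with $T$ a torus, and $G$ is transitive on the six lines. The group $G\cap T$ has odd order and fixes the six vertices of the hexagon. By Lemma \ref{odd} it has order at most three. If it is trivial, then $G$ embeds in $D_{12}$. Otherwise $G=C_3^2\rtimes E$ with $E<C_2^2$. The central involution of $D_{12}$ inverts $T$, and the other involutions invert the rotation of order three. So $E$ acts faithfully, and $G$ embeds in $S_3\times S_3$.

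In degree five, $\Aut(Y)=S_5$. Let $G=S_5$ and contract four disjoint lines. This gives an action of $S_4$ on $\PP_2$. Its subgroup $D_8$ is not abelian, so by Lemma \ref{elation} the image of $B$ passes through the center of a double transposition. This center is a diagonal point of the quadrangle, and corresponds to an intersection point of two lines on $Y$. By symmetry $B$ passes through all fifteen such points. Each line contains three of them and has intersection number two with $B$. Hence $B$ is the union of the ten lines, which is row 3b.

\subsection{Degree four}

By \cite[Theorem 3.1]{DD}, the surface $Y\subset\PP_4$ is determined by the five points of $\PP_1$ that correspond to the singular quadrics containing it. Moreover $\Aut(Y)=C_2^4\rtimes H$, where $H<\PGL_2(k)$ is the stabilizer of these points. In characteristic two $H$ is trivial, a Klein four-group $V$ fixing one point, or $A_5$. The last case occurs only for the set $\PP_1(\FF_4)$.

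The surface has five pairs of conic bundles, permuted by $H$. We identify $C_2^4$ with the group of even subsets of $\{1,\dots,5\}$; a subset exchanges the two members of the corresponding pairs. Put $A=G\cap C_2^4$ and $\bar G=G/A$. If $|\bar G|\le2$, then $G$ embeds in $C_2^2\wr C_2$.

Suppose that $\bar G=V$ or $A_4$, fixing the fifth pair, and let $P$ be the preimage of $V$. Since $G$ preserves no conic bundle, the stabilizer $P^0<P$ of a member of this pair has index two. We claim that $A$ contains all even subsets of $\{1,\dots,4\}$. If $A\not\subset P^0$, then $A$ contains a set containing 5, and its $V$-translates generate $C_2^4$. Otherwise two involutions of $V$ lift to elements outside $P^0$. The square of such a lift is a two-element orbit of the involution. These two sets and their translates prove the claim. It follows that $P^0$ is nonabelian of order at least 16, contrary to Proposition \ref{conicprop}.

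In the remaining cases $H=A_5$, and $Y$ is the surface
\begin{equation}\label{dp4}
x_1^2+x_1y_1+zy_2=x_2^2+x_2y_2+zy_1=0 .
\end{equation}
Indeed, this surface is smooth and its singular quadrics are parametrized by $\PP_1(\FF_4)$. We have $C_2^4=U\times W$. Here $W$ is generated by $w_i:x_i\mapsto x_i+y_i$ for $i=1,2$, and $U$ consists of the maps
\[
(x_1,x_2,z)\mapsto(x_1+ay_2,\ x_2+a^2y_1,\ z+ay_1+a^2y_2),\qquad a\in\FF_4 .
\]
Let $h$ multiply $x_i$ and $y_i$ by $\zeta^i$, and let $\iota$ exchange the indices. The group $C_2^4\rtimes\langle h,\iota\rangle$ has no nontrivial character, so these formulas give its action on $H^0(-K_Y)$.

At the point where only $z$ is nonzero, $x_1$ and $x_2$ are local coordinates and $y_1,y_2\in\mm^2$. By Lemma \ref{rdp}(b),
\begin{equation}\label{notadm}
f\notin\langle z^2,y_1^2,y_1y_2,y_2^2\rangle .
\end{equation}
The $h$-invariant sections of $-2K_Y$ are
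\begin{equation}\label{hinv}
\alpha z^2+\beta x_1x_2+\gamma_1x_1y_2+\gamma_2x_2y_1+\lambda y_1y_2 .
\end{equation}
Invariance under a nontrivial element $w_1^{i}w_2^{j}$ means $\beta=0$ and $i\gamma_1+j\gamma_2=0$. For $\beta=0$, invariance under $U$ means $\alpha=\gamma_1=\gamma_2$.

The other two eigenspaces of $h$ are $\langle x_1^2,x_1y_1,y_1^2,zx_2\rangle$ and its image under $\iota$. In the first, invariance under $w_2$ and $U$ leaves only $y_1^2$. So the invariants of $C_2^4$ are spanned by $y_1^2,y_1y_2,y_2^2$, and \eqref{notadm} gives $A\ne C_2^4$. If 5 divides $|G|$, then $A$ is trivial, because $C_5$ acts irreducibly on $C_2^4$. In this case $G$ embeds in $A_5$.

Finally let $\bar G=C_3$ or $S_3$. We may assume $h\in G$, so that $f$ has the form \eqref{hinv} and $A=(A\cap U)\times(A\cap W)$. By \eqref{notadm}, $f$ is not $W$-invariant. If $\bar G=C_3$, it follows that $G$ embeds in $C_2\times A_4$.

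If $\bar G=S_3$, then $A\cap W\subset\langle w_1w_2\rangle$, and by the Frattini argument $G$ contains $\iota w$ for some $w\in W$. Suppose that $w=w_1$ or $w_2$. Then $(\iota w)^2=w_1w_2$ fixes $f$, so $\gamma_1=\gamma_2$ and $\iota$ fixes $f$. This makes $f$ invariant under all of $W$, a contradiction. Therefore
\[
G\subset\langle w_1w_2\rangle\times(U\rtimes\langle h,\iota\rangle)=C_2\times S_4 .
\]
In case of equality, $\beta=0$ and $\alpha=\gamma_1=\gamma_2\neq0$. This is row 6.

\subsection{Degree three}\label{cubic}

Let $Y=\{C=0\}\subset\PP_3$. The group $G$ acts linearly on $H^0(-K_Y)$ and fixes the quadratic form $f$, which is not a square. By the residue formula for $K_Y$, we have $g^*C=\det(g)\,C$.

The sum of an orbit of lines is a multiple of $-K_Y$, so $G$ contains an element $h$ of order three. A Sylow 2-subgroup fixes one of the 27 lines, so it is of conic type. As $G$ embeds in $W(E_6)$, its order divides 720. We note that a subgroup of $\PGL_2(k)$ isomorphic to $G$, to a subgroup of index two, or to a quotient by a 2-group is one of
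\begin{equation}\label{pgl}
C_3,\quad S_3,\quad A_4,\quad \Gamma_{48},\quad A_5 .
\end{equation}
We distinguish three cases according to the quadric $\{f=0\}$.

\medskip\noindent\textbf{The quadric is smooth.} Then $G<\mathrm O_4(k)=\SL_2(k)\wr C_2$, and $C$ is invariant. Let $G^0=G\cap\SL_2(k)^2$. Let $G_i$ be its projections and $N_i\lhd G_i$ its intersections with the factors. The restriction of $C$ to the quadric is a reduced form of bidegree $(3,3)$. An element of order five fixes no nonzero binary cubic, and a group $C_2^2$ fixes only the multiples of one cube. So $N_i$ embeds in $S_3$. If 3 divides $|N_i|$, then $G_i$ normalizes $C_3$ and also embeds in $S_3$.

If 3 divides both $|N_i|$, then $G$ embeds in $S_3\wr C_2=N_{72}$. In case of equality the action is unique. The curve $B$ consists of six lines, since $S_3$ has only one invariant binary cubic up to a scalar. As there is no invariant linear form, $B$ determines $C$. So the pair $(Y,f)$ is unique, and is the one in row 5.

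If 3 divides $|N_1|$ only, then $G=G^0$ is an extension of a subgroup of $S_3$ by $N_2<C_2$. It has no element of order four, so it embeds in $D_{12}$.

If 3 divides neither, then both $G_i$ contain elements of order three. No involution of $\SL_2(k)$ commutes with such an element, so $N_1=N_2=1$. Hence $G^0$ is in the list \eqref{pgl}. If $G\ne G^0$, then $G$ is one of
\[
C_6,\quad S_3,\quad D_{12},\quad C_2\times A_4,\quad S_4,\quad S_5,\quad C_2\times A_5 .
\]
The last group contains $C_{10}$, whose order is prime to three. A Mori reduction for $C_{10}$ therefore leads to a case already treated, and gives the contradiction $C_{10}\in\LL$. For $G=S_5$ the action on the quadric is the one of Section \ref{quadric}. Hence $\PP_3=\{e_1=0\}$ and $f=e_2$. This representation is a direct summand of the permutation representation, so its only invariant cubic is $e_3$. This is row 3c.

\medskip\noindent\textbf{The quadric is a cone.} Let $f=t_0t_1+z^2$, with fourth coordinate $y$. Let $\bar G<\PGL_2(k)$ be the group induced on the conic, and let $N$ be the kernel. Elements of $N$ fix a plane, so by Lemma \ref{odd} they have the form $y\mapsto y+l(t_0,t_1,z)$. The degree of $C$ in $y$ is 2 or 3 and is divisible by $|N|$. If $N=1$, then $G$ is in the list \eqref{pgl}.

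Otherwise $N=C_2$ and $C=l'(y^2+ly)+C_0(t_0,t_1,z)$. The lines $l=0$ and $l'=0$ in the plane of the conic are $\bar G$-invariant. Let $\kappa=\det h$; this is the eigenvalue of $h$ on $y$. As $h$ centralizes $N$, its eigenvalue on $l$ is $\kappa$. From $h^*C=\kappa C$, its eigenvalue on $l'$ is $\kappa^{-1}$.

If $\bar G$ contains $A_4$, we take $h$ over this subgroup. The only invariant line of $A_4$ is a tangent, on whose equation $h$ has a nontrivial eigenvalue. This gives $\kappa=\kappa^{-1}\ne1$, which is absurd. If $\bar G=S_3$, the only invariant line is a chord, and $\kappa=1$. A 2-element normalizing $\langle h\rangle$ then preserves a decomposition of $k^4$ into two planes, so it has order at most two. Hence $G=D_{12}$. If $\bar G=C_3$, then $G=C_6$.

\medskip\noindent\textbf{The quadric is a pair of planes.} Let $f=t_0t_1$ and $\ell=\{t_0=t_1=0\}$. Since $B$ is reduced, $\ell\not\subset Y$.

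Suppose that $\ell$ is tangent to $Y$ at $p$. Then $h$ fixes $p$. Choose eigenvectors $t,t',z,y$ of $h$, with eigenvalues $\zeta^a,\zeta^{-a},\zeta^b,\zeta^c$, such that $\ell=\{t=t'=0\}$, $p=[0:0:0:1]$, and $t=0$ is the tangent plane at $p$. The form $C$ contains $y^2t$ and one of $yz^2$, $z^3$. So modulo three we have $b=a+c$, and either $b=0$ or $b=-c$.

If $b=0$, the local coordinate $t'/y$ is invariant, and $h$ fixes a curve. If $b=-c$, then $a=c\neq0$, and both local coordinates $t'/y$ and $z/y$ have eigenvalue $\zeta^a$. The invariant function $t/y$ then lies in $\mm^3$. Since $f$ is proportional to $tt'$, it lies in $\mm^4$. Both cases are impossible.

So $\ell$ meets $Y$ in three distinct points, and we obtain a homomorphism $G\to S_3\times\mathrm O_2(k)$. Let $z$ and $y$ be equations of the tangent planes at two of these points. An element of the kernel multiplies both by one scalar $\kappa$, and $g^*C=\det(g)C$ gives $\kappa^3=\kappa^2$. Hence the kernel is trivial. Finite subgroups of $\mathrm O_2(k)$ embed in groups $D_{2m}$ with $m$ odd, and $G$ has no element of order 9 or 15. Thus $G$ embeds in $S_3\times S_3$.

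\subsection{Degree two}

By the classification of Dolgachev and Martin \cite{DM}, the group $\Aut(Y)$ embeds in $C_2^4$, $C_2\times S_3$, $C_2\times C_6$ or $C_{18}$. By Lemma \ref{odd}, only $G=C_2\times C_6$ has to be excluded. Its image under the anticanonical double cover $Y\to\PP_2$ contains commuting elements of orders two and three. The element of order three therefore fixes a line pointwise, and with it the preimage of this line. This contradicts Lemma \ref{odd}.

\subsection{Degree one}

The surface is given in $\PP(1,1,2,3)$ by
\[
y^2+(a_1x+a_3)y=x^3+a_2x^2+a_4x+a_6,
\]
where $a_i$ is a form of degree $i$ in $t_0,t_1$ and $a_1x+a_3\neq0$ \cite{DM}. We have $f=\varepsilon x+q(t_0,t_1)$. We show that $G$ embeds in $C_4$, $C_2^4$ or $D_{12}$.

Let $\rho$ be the representation of $G$ on $H^0(-K_Y)=\langle t_0,t_1\rangle$. In the anticanonical ring, $g^*x=\kappa^2x+\cdots$ and $g^*y=\kappa^3y+\cdots$, and the residue formula gives $\kappa=\det\rho(g)$. If $\varepsilon\ne0$, invariance of $f$ gives $\kappa=1$. If $\varepsilon=0$, then $q$ is not a square, and invariance of its polar form gives $\kappa=1$ again. So $\rho(G)<\SL_2(k)$, and $a_1x+a_3$ is invariant.

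\medskip\noindent\textbf{The case $a_1\ne0$.} Let $a_1=t_0$. Then $\rho(G)$ consists of maps $t_1\mapsto t_1+bt_0$. The generic anticanonical curve has $j\ne0$, so $|\ker\rho|\le2$. We may therefore assume $|\rho(G)|\ge4$. Invariant forms of degree at most three are then multiples of powers of $t_0$. Hence $\varepsilon\ne0$, and we can choose $x$ invariant. Then $a_3\in kt_0^3$, and after adding a multiple of $t_0^2$ to $x$ we have $a_3=0$.

Put $t_0=1$, $t_1=t$, and replace $y$ by $y+a_4$. The equation becomes
\[
y^2+xy=x^3+a_2x^2+\Delta,\qquad \Delta=a_4^2+a_6 .
\]
Write $g^*y=y+lx+m$. Comparing coefficients shows that $m=0$, that $\Delta$ is invariant, and that $l^2+l=a_2(t+b)+a_2(t)\in k$. So $l\in k$ and $g^2=1$. If $\Delta$ were constant, then $\deg a_4\le3$, the substitution would be homogeneous, and $Y$ would be singular at $t_0=x=y=0$. Thus $1\le\deg\Delta\le8$, so $|\rho(G)|\le8$ and $G$ embeds in $C_2^4$.

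\medskip\noindent\textbf{The case $a_1=0$.} Replacing $x$ by $x+a_2$, we assume $a_2=0$. Then $g^*x=x+l^2$ and $g^*y=y+lx+m$, where the forms $l$ and $m$ satisfy
\begin{equation}\label{lm}
g^*a_4+a_4=l^4+a_3l,\qquad g^*a_6+a_6=m^2+a_3m+l^6+l^2g^*a_4 .
\end{equation}

Suppose first that $a_3$ is not a cube. Then $\rho(G)$ embeds in $S_3$. For $g\in\ker\rho$ we find $l=0$ and $m\in\{0,a_3\}$. So only $G=Q_{12}$ has to be excluded. In that case choose coordinates in which an element $h$ of order three fixes $x,y$ and acts as $\mathrm{diag}(\zeta,\zeta^2)$, and an element $g$ of order four exchanges $t_0$ and $t_1$. As $g$ normalizes $\langle h\rangle$, we get $l=0$ and $m\in\langle t_0^3,t_1^3\rangle$. Since $a_3$ is a multiple of $t_0^3+t_1^3$, equation \eqref{lm} shows that $m$ vanishes at $t_0=t_1$. So $m$ is symmetric and $g^2=1$, a contradiction.

Now let $a_3=t_0^3$, and let $\alpha$ be the coefficient of $t_0t_1^3$ in $a_4$. If $\alpha\ne0$, the coefficients of $t_0t_1^3$ and $t_0^2t_1^2$ in the first equation of \eqref{lm} give $\rho(g)=1$, and then $l\in kt_0$. The coefficients of $t_1^6$ and $t_0^3t_1^3$ in the second equation give $l=0$. Hence $|G|\le2$.

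If $\alpha=0$, we show that no $f$ is admissible. Put $t_1=1$ and $t_0=s$. Then $a_4\equiv\beta\bmod s^2$ with $\beta\in k$. By smoothness, the coefficient $\gamma$ of $s$ in $a_6$ is nonzero. At a point $(x_0,y_0)$ of the curve $s=0$, the functions $\xi=x+x_0$ and $\eta=y+y_0$ are local coordinates, and $(\xi,s)=(\xi,\eta^2)$. Modulo squares, the equation of $Y$ gives
\[
(x_0^2+\beta)\xi+\gamma s\in(\xi,\eta^2)^3 .
\]
Also $f\equiv\varepsilon\xi+q_1s$ modulo squares, where $q_1$ is the middle coefficient of $q$. If $q_1\ne0$, the two expressions are proportional for a suitable $x_0$, contrary to Lemma \ref{rdp}(b).

If $q_1=0$, then $q$ is a square and $X_f$ is isomorphic to $\{w^2=x\}$. In the chart $t_0=1$ write $a_4=b^2+\delta t$ with $\deg b\le2$. Replacing $y$ by $y+w^3+bw$ turns the equation of $X_f$ into
\[
y^2+y=w^3+\delta tw^2+bw+a_6 .
\]
This is a rational elliptic surface, not a K3-surface. The proof of Proposition \ref{dpprop} is complete.

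\section{Fine classification: the surfaces of Table \ref{table}}\label{exist}

We now check, by means of Lemma \ref{crit}, that the sections in the table are admissible. Each maximal group is generated by involutions, so invariance of $B$ implies invariance of $f$. If $B$ has only nodes, the fixed curves are the normalizations of its components.

\medskip\noindent\textbf{Rows 1 and 2.} Modulo squares, $f=xyz(x^3+y^3+z^3)$. Its partial derivatives are $y^4z+yz^4$ and its permutations, so the critical points are the 21 points of $\PP_2(\FF_4)$. In row 1 the curve $B$ consists of six lines. In row 2 it contains exactly the seven critical points defined over $\FF_2$. It is irreducible, since $L_2(7)$ would preserve each component and has no invariant of degree at most three. So its genus is three.

\medskip\noindent\textbf{Row 3a.} On $Y$ the gradients of $e_1,e_2,e_4$ have entries $1$, $x_i$ and $e_3+x_i^3$. So the coordinates of a critical point take at most three values. With $e_1=e_2=0$ this leaves only the five permutations of $[1:1:1:1:0]$. The total length is 20, so each has length four. None lies on $B$, which is therefore smooth of genus nine.

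\medskip\noindent\textbf{Row 3b.} The critical points on $B$ are its fifteen nodes, and these are isolated zeros of $df$. As $B$ is ample, there is no curve of critical points. The remaining length is two, which gives two further points of length one.

\medskip\noindent\textbf{Row 3c.} The gradients of $e_1,e_2,e_3$ have entries $1$, $x_i$ and $e_2+x_i^2$. So $Y$ is smooth, and the critical points are those whose coordinates take two values. They are the fifteen permutations of $[1:1:1:1:0]$ and $[1:1:0:0:0]$. Since $A_5$ has no invariant divisor of degree nine on $\PP_1$, the form $e_3$ vanishes on the two Frobenius graphs of Section \ref{quadric}. These make up $B$.

\medskip\noindent\textbf{Row 4.} The critical points are the sixteen points of $\FF_4^2$ and the point $(\infty,\infty)$. At the latter, the local equation is $(1+x^3)(1+y^3)+\lambda x^4y^4$, of length four. For $\lambda\ne0$ no critical point lies on $B$. For $\lambda=0$ the curve $B$ consists of eight lines.

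\medskip\noindent\textbf{Row 5.} The group is generated by $\mathrm{diag}(\zeta,\zeta^2,1,1)$ and the permutations $(12)$ and $(13)(24)$. The critical points are the fifteen points $[a:a^2:b:b^2]$ with $0\neq(a,b)\in\FF_4^2$. The curve $B$ was described in Section \ref{cubic}.

\medskip\noindent\textbf{Row 6.} Projection to $[x_1:x_2:z]$ presents $Y$ as the blow-up of $\PP_2$ in $[1:0:0]$, $[0:1:0]$ and the three points $[\zeta^i:\zeta^{-i}:1]$. Put $z=1$, $m=x_1x_2$, $n=x_1^3+x_2^3$ and $\mu=1+\lambda$. Solving \eqref{dp4} for $y_1,y_2$ turns $f$ into the sextic
\[
F=(1+m)(1+m+\lambda m^2)+n(1+\mu m).
\]
Let $\lambda\ne0,1$. The critical points are the following:
\begin{itemize}
\item the two coordinate points on the line at infinity;
\item the six solutions of $m=1/\mu$, $n=\lambda/\mu^3$, which are the critical points with $n\ne0$;
\item the $\langle h\rangle$-orbits of the points $x_1=x_2=x$ with $x^2(1+x)(1+x+\lambda x^2)=0$, that is, the origin and nine further points.
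\end{itemize}
The origin has length four, so the other seventeen points have length one. Substitution shows that $F$ vanishes at none of them except the five blown-up points. Hence $B\subset Y$ is smooth of genus five.

For $\lambda=1$ we have $F=(1+x_1^3)(1+x_2^3)$. The three coordinate points have length four, and the nine points $x_1^3=x_2^3=1$ have length one. The fixed curves are the six lines and the exceptional curves over the two triple points. The automorphism $w_1$ normalizes $G$ and exchanges the cases $\lambda=1$ and $\lambda=0$.

\begin{proof}[Proof of Theorem \ref{surfaces}]
By Propositions \ref{quot}, \ref{conicprop} and \ref{dpprop} we have $G\in\LL$. The conic bundle case does not occur if $|G|>60$ or if $G$ is maximal. Proper subgroups of maximal groups have order at most 60, and Example \ref{sharp} shows that the bound is optimal. The second assertion follows from Proposition \ref{dpprop} and the verifications above.
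\end{proof}

\section{Involutions without fixed points}\label{free}

It remains to remove the assumption on fixed points. The pencil of vector fields in the next lemma goes back to Ekedahl, Hyland and Shepherd-Barron \cite{EHS}; see also \cite{Sch,Ma2}. The additional observation is that $G$ centralizes every member of it.

At an isolated singularity $w^2=F(x,y)$, the tangent sheaf is free with basis
\[
\partial_w,\qquad H=F_y\partial_x+F_x\partial_y ,
\]
and $\omega(\partial_w,H)$ is a unit. The vector field $a\partial_w+bH$ fixes the point if and only if $a$ vanishes there.

\begin{lemma}\label{pencil}
Let $(X,\sigma,G)$ be a triple whose singularities are of this form. Assume that $D$ is nowhere zero as a section of the vector bundle $T_X$. Then there is a $G$-invariant vector field $E$ with $E^2=0$ such that $D,E$ is a basis of $T_X$ and each $D+\lambda E$, $\lambda\in k$, defines an antisymplectic involution.
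\end{lemma}

\begin{proof}
The map $\omega(D,\cdot):T_X\to\OO_X$ is surjective with kernel $\OO_XD$. Since $H^1(\OO_X)=0$, we have $H^0(T_X)=kD\oplus kE$ with $\omega(D,E)=1$. As $\omega$ has weight one and $D$ has weight zero, there is a unique such $E$ of weight one. It is $G$-invariant, and $[D,E]=E$.

The field $E^2$ has weight zero, so $E^2=cD$. From $0=[E^2,E]=cE$ we get $E^2=0$. Hence $(D+\lambda E)^2=D+\lambda E$. For this new action $E$ still has weight one and $\omega(D+\lambda E,E)=1$. So $\omega$ has weight one.
\end{proof}

We use the following result of Matsumoto \cite[Corollary 1.6]{Ma2}. \emph{If the canonical covering of a classical Enriques surface in characteristic two is normal, then its singularities are $12A_1$, $8A_1+D_4^0$, $6A_1+D_6^0$ or $5A_1+E_7^0$.} In particular, it is a K3-surface with at least one point of type $A_1$.

\begin{proof}[Proof of Theorem \ref{groups}]
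The six groups occur by Section \ref{exist}, and we have seen that $G\in\LL$ if $\sigma$ has fixed points. Let $\sigma$ be free. By Proposition \ref{quot} we may assume that $X$ is the canonical covering of a classical Enriques surface. Then Lemma \ref{pencil} applies.

At a point of type $A_1$, choose formal coordinates with $w^2=xy$ and write $E=a\partial_w+bH$. If $a$ vanished at the point, then $b$ would be a unit, and $E(x)=bx$ would contradict $E^2=0$. So $a$ is a unit, and some $D+\lambda E$ fixes the point. This involution is centralized by $G$ and has a fixed point. Hence $G\in\LL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{enriques}]
By Proposition \ref{quot} and Matsumoto's result, the groups in question are those of triples with $\sigma$ free. They belong to $\LL$. An element of order seven would have trace 10 or 3 on the ten-dimensional space $H^2(Y,\mathbb Q_\ell)$. It would have at least five fixed points on $Y$, contrary to Lemma \ref{odd}. The subgroups of $L_2(7)$ of order prime to seven embed in $S_4$. Up to isomorphism, the maximal subgroups of $S_6$ are $A_6$, $S_5$, $N_{72}$ and $C_2\times S_4$. So the condition is necessary.

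Conversely, each of these four groups, and also $\Gamma_{96}$, occurs in Table \ref{table} with only rational fixed curves. On the model of Proposition \ref{quot}, these are disjoint $(-2)$-curves in the smooth locus of $X_f$. Contract them to points $w^2=xy$. At such a point $D$ is the identity on $\mm/\mm^2$, because the conormal bundle of a fixed curve has weight one. So the coefficient of $H$ in $D$ is a unit. As $D$ fixes no other point, Lemma \ref{pencil} applies.

Since $D,E$ is a basis of $T_X$, no $D+\lambda E$ fixes a smooth point, and each singular point is fixed for at most one $\lambda$. For general $\lambda$ we obtain a free antisymplectic involution centralized by $G$.
\end{proof}

\section{Summary and outlook}

In characteristic two, the finite symplectic groups centralized by an antisymplectic involution are the proper subgroups of $S_6$ and the subgroups of $L_2(7)$ and $\Gamma_{96}$. The involution can be chosen free exactly when the order of the group is prime to seven. The surfaces themselves have been classified here only for the six maximal groups, which include all groups of order greater than 60. Actions of the other two group schemes of order two, $\mathbb Z/2$ and $\alpha_2$, fix $\omega$ but may still have rational quotients. Their centralizers are not treated in this paper.

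\end{document}
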